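\documentclass[a4paper]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}

\def\vhi{\varphi}
\def\eps{\varepsilon}
\def\bC{{\bf C}}
\def\QQ{{\cal Q}}
\def\chu{{\check u}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\PROOF}{\noindent{\it Proof.\ \ }}
\newcommand{\QED}{\hfill\rule{1.2ex}{1.2ex}\medskip}

\title{A short proof of the existence of $p$-tupling fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Epstein's existence theorem for $p$-tupling
fixed points of interval and circle maps with any real critical exponent
$r>1$, including its sharp condition on the parameters. One operator,
acting on one compact convex set of Herglotz functions, covers all cases.
\end{abstract}

\section{Introduction}
\label{intro}

Renormalization leads to two closely related functional equations. For
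even unimodal maps of the interval \cite{F,CT}, one asks for a map $g$ and
a number $\lambda\in(0,1)$ such that
\begin{equation}
g(x)=-\frac1\lambda\,g^{p+1}(-\lambda x),\qquad g(0)=1 .
\label{1.1}
\end{equation}
For critical circle maps with rotation number $[p,p,\dots]$
\cite{FKS,ORSS}, one asks for a pair $(\xi,\eta)$ such that
\begin{equation}
\eta=-\frac1\lambda\,\eta^p\circ\xi\circ(-\lambda),\qquad
\xi=-\frac1\lambda\,\eta\circ(-\lambda),\qquad \xi(0)=1 .
\label{1.2}
\end{equation}
Here $g$ and $\xi$ are to be analytic functions of $|x|^r$, with $r>1$
real. Let $u$ be the inverse of $g|[0,1]$, or minus the inverse of $\xi$,
and let $\chu(z)=u(-z)$. For the combinatorics considered in \cite{E3},
the two problems become the cases $\nu=1$ and $\nu=2$ of
\begin{equation}
u(z)=\lambda^{-\nu}\,u\bigl(\lambda^{\nu-1}\chu^p(\lambda z)\bigr).
\label{1.3}
\end{equation}

The first existence proofs for $p=\nu=1$, $r=2$ relied on extensive
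computations \cite{CE,L1,L2}. The approach through Herglotz functions is
due to Epstein and Eckmann \cite{E1,EE}, and it settled the case $p=1$ for
all $r>1$ in \cite{E2}. For interval maps, Martens \cite{M} obtained fixed
points of every combinatorial type, for all $r>1$, by real methods.
Gorbovickis and Yampolsky \cite{GY1,GY2} have since proved hyperbolicity
for exponents close to suitable integers.

The general result on (\ref{1.3}), Theorem \ref{exist} below, is due to
Epstein \cite{E3}, and his is the only proof of the whole statement that
we know. It treats three ranges of $(\nu,p)$ separately, with an operator
which acts on the function $\vhi=\lambda^{\nu-1}\chu^p\circ\lambda$
through its linearizer. When $\nu>1$ and $p\ge2$, the estimates do not
always keep $\lambda$ away from $0$. A second operator, modelled on one of
Mestel and Osbaldestin \cite{MO}, is then constructed and compared with
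the first. The necessity part rests on a transcendental inequality proved
in an appendix.

None of these steps is needed here. Our unknown is a multiple $G$ of
$u^r$, written in a homographic coordinate which depends on $\lambda$. The
normalization and the coordinate are chosen so that $\lambda$ can be read
off from the graph of $G$, and the operator is a single composition. The
main a priori bound becomes $G\le1$, which is evidently preserved.
Moreover a fixed domain for $G$ corresponds to a domain for $u^r$ which
grows at both ends as $\lambda\to0$. This yields an invariant lower bound
on $\lambda$ in all cases at once. Necessity follows from one application
of Schwarz's lemma.

Several ingredients come from \cite{E3}: the formulation of the problem,
the use of homographies to reach a fixed domain, the product formula
(\ref{prod}), and the arguments which Lemma \ref{key} condenses from
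Sections 4 and 6.1 of that paper. All of them are proved again below.
Capping $\lambda$ and then showing that the cap is inactive is a simple
instance of the truncation idea of \cite{MO}. An operator given by a
single composition was used for Lorenz maps by Gaidashev and Winckler
\cite{GW}, who determine the scaling differently.

Section \ref{prel} recalls standard facts. Section \ref{state} states the
theorem and proves its necessity part. Sections \ref{phi} and \ref{fix}
prove existence. The further properties of the solutions studied in
\cite{E3} (univalence, large $r$) are not discussed.

\section{Notations and preliminaries}
\label{prel}

\noindent 1. Let $\bC_\pm$ be the open upper and lower half-planes, and
$\Omega(x_-,x_+)=\bC_+\cup\bC_-\cup(x_-,x_+)$. We say that $f$ is
{\it Herglotz on} $(x_-,x_+)$, and that $-f$ is {\it anti-Herglotz} there,
if $f$ is holomorphic in $\Omega(x_-,x_+)$, real on $(x_-,x_+)$, and has
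non-negative imaginary part in $\bC_+$ (see \cite{D}). If such an $f$ is
not constant, it maps each of $\bC_\pm$ into itself, and $f'>0$ on
$(x_-,x_+)$. Hence, to see that a composition of such functions is
defined, it is enough to check on the real axis. For $r>1$, the principal
root $z^{1/r}$ is Herglotz on $(0,\infty)$. Integer exponents on functions
denote iterates.

\medskip
\noindent 2. Let $f$ be non-constant and Herglotz on $(x_-,x_+)$, and map
this interval into $(y_-,y_+)$. Here $x_-$, $y_-$ are finite, while $x_+$,
$y_+$ may be $+\infty$. Then, for $x_-<x<x_+$,
\begin{equation}
f'(x)\left(\frac1{f(x)-y_-}+\frac1{y_+-f(x)}\right)
\le\frac1{x-x_-}+\frac1{x_+-x}\,.
\label{schwarz}
\end{equation}
This is Schwarz's lemma. Indeed $((z-x_-)/(x_+-z))^{1/2}$, without the
denominator if $x_+=\infty$, maps $\Omega(x_-,x_+)$ conformally onto the
right half-plane, so the right side of (\ref{schwarz}) is a fixed multiple
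of the Poincar\'e density at $x$.

\begin{lemma}
\label{concave}
A Herglotz function $f$ on a half-line $(-c,\infty)$ is concave there. If
moreover $c>0$, $f(0)=0$ and $f$ is not constant, then for all $t>0$
\begin{equation}
f(t)\ge f'(0)\,\frac{ct}{c+t}\,,\qquad
\frac{tf'(t)}{f(t)}\ge\frac c{c+t}\,.
\label{lower}
\end{equation}
\end{lemma}

\PROOF We may suppose $f$ non-constant. For $-c<s<x$, apply
(\ref{schwarz}) to $f:(s,\infty)\to(f(s),\infty)$. This gives
$f'(x)\le(f(x)-f(s))/(x-s)$, and $s\to x$ yields $f''(x)\le0$.
The function $s\mapsto-f(s^{-1}-c)$ is Herglotz on $(0,\infty)$, so it is
concave too. Thus $f(t)$ is a convex function of $1/(c+t)$, hence of
$t/(c+t)$. If $f(0)=0$, it follows that $f(t)(c+t)/t$ is non-decreasing
for $t>0$. Its limit at $0$ and its logarithmic derivative give
(\ref{lower}). \QED

\noindent 3. We shall use the Schauder-Tikhonov theorem
\cite[V.10.5]{DS}: a continuous map of a non-empty compact convex subset
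of a locally convex space into itself has a fixed point.

\section{More precise statement of the problem}
\label{state}

Fix $\nu\in(0,2]$, $r>1$ and an integer $p\ge1$. As in \cite{E3}, a
{\it solution} consists of numbers $\lambda,z_1\in(0,1)$ and functions
$\psi$, $u$ such that:

\begin{description}
\item{(1)} For some $a\in(0,1)$, $\psi$ is anti-Herglotz on
$(-1/\lambda,1/a)$, with $\psi(0)=1$ and $\psi(1)=0$.
\item{(2)} $u=z_1\lambda^{1-\nu}\psi^{1/r}$, an anti-Herglotz function on
$(-1/\lambda,1)$.
\item{(3)} At every $z\in\Omega(-1/\lambda,1/a)$ the composition below is
defined, and
\begin{equation}
\psi(z)=\lambda^{-r\nu}\,
\psi\bigl(\lambda^{\nu-1}\chu^p(\lambda z)\bigr).
\label{eq}
\end{equation}
\end{description}

\begin{theorem}[Epstein]
\label{exist}
Let $p\ge1$ be an integer and $r>1$.

\noindent (i) If $0<\nu\le1$, a solution exists if and only if
$r\nu>1+(p-1)(1-\nu)$.

\noindent (ii) If $1\le\nu\le2$, a solution exists.
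\end{theorem}

We set
\begin{equation}
\sigma=\min\{\nu,1\},\qquad \kappa=1+(p-1)(1-\sigma).
\end{equation}
If $\nu\ge1$, then $\kappa=1<r\nu$. The theorem therefore says that a
solution exists precisely when $r\nu>\kappa$.

Given $\lambda\in(0,1)$, a function $\psi$ satisfying (1), and $k>0$, we
write
\begin{equation}
v(x)=\psi(-x)^{1/r},\qquad \chu=kv,\qquad
\vhi(z)=\lambda^{\nu-1}\chu^p(\lambda z),\qquad
\zeta_j=\chu^j(\lambda).
\label{not}
\end{equation}
For a solution, $k=z_1\lambda^{1-\nu}$. The function $v$ is Herglotz and
positive on $(-1,1/\lambda)$, with $v(0)=1$. Suppose that $\vhi$ is
defined at $1$ and fixes it, i.e.\ that $\zeta_p=\lambda^{1-\nu}$. Since
$\chu$ is strictly increasing and $\zeta_p>\zeta_0$,
\begin{equation}
\lambda=\zeta_0<\zeta_1<\dots<\zeta_p=\lambda^{1-\nu}.
\label{orbit}
\end{equation}
Since $\lambda^\nu=\prod_{j<p}\zeta_j/\zeta_{j+1}$ and
$\zeta_{j+1}=kv(\zeta_j)$, the chain rule gives
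\begin{equation}
\vhi'(1)=\lambda^\nu\prod_{j=0}^{p-1}kv'(\zeta_j)
=\prod_{j=0}^{p-1}\frac{\zeta_j\,v'(\zeta_j)}{v(\zeta_j)}\,.
\label{prod}
\end{equation}

\medskip
\noindent{\it Proof of necessity in (i).\ \ }
Consider a solution with $\nu\le1$. The only zero of $\psi$ is the simple
zero at $1$, so (\ref{eq}) forces $\vhi(1)=1$ and
$\vhi'(1)=\lambda^{r\nu}$. On $(-1/\lambda,1)$ we have $\vhi>0$, hence
$\psi=\lambda^{-r\nu}\psi\circ\vhi<\lambda^{-r\nu}$. Thus $v$ maps
$(-1,1/\lambda)$ into $(0,\lambda^{-\nu})\subset(0,1/\lambda)$. For
$\lambda\le x<1$, (\ref{schwarz}) and $v(x)>1$ give
\[
\frac{v'(x)}{v(x)}\le
\frac{(1-\lambda v(x))(1+\lambda)}{(1+x)(1-\lambda x)}
<\frac{(1-\lambda)(1+\lambda)}{(1+x)(1-\lambda x)}<1 .
\]
By (\ref{orbit}) this applies to $\zeta_0,\dots,\zeta_{p-1}$. Hence, by
(\ref{prod}),
$\lambda^{r\nu}<\zeta_0\cdots\zeta_{p-1}\le\lambda^{1+(p-1)(1-\nu)}$,
that is, $r\nu>\kappa$. \QED

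\section{The function $\vhi$}
\label{phi}

For $0<\lambda<1$, let
\begin{equation}
\beta(\lambda)=\max\left\{\frac1{2\lambda^\sigma},\
\frac{1+\lambda^{1-\sigma}}{1+\lambda}\right\}>1,\qquad
m(\lambda)=\frac{1-\lambda^\nu}{1-\lambda^\nu/\beta(\lambda)}\,.
\label{beta}
\end{equation}

\begin{lemma}
\label{key}
Let $\lambda\in(0,1)$, let $\psi$ satisfy {\rm(1)}, and assume that
$\psi\le\lambda^{-r\nu}$ on $(-1/\lambda,1)$. There is exactly one $k>0$
for which $\vhi$ is defined at $1$ and $\vhi(1)=1$. For this $k$, and with
$B=\zeta_1/\lambda$:

\noindent (a) $\lambda<k<\zeta_1\le\lambda^{1-\nu}$;

\noindent (b) $\vhi$ is Herglotz on $(-1/\lambda,B)$ and maps this
interval into $(0,B)$;

\noindent (c) $B\ge\beta(\lambda)$, and in particular
$\zeta_1\ge\lambda^{1-\sigma}/2$;

\noindent (d) $\vhi'(1)\le m(\lambda)$.
\end{lemma}

\PROOF By assumption $v\le\lambda^{-\nu}$. As a function of a real
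variable, extend $v$ continuously by a constant on $[1/\lambda,\infty)$.
Then $k\mapsto(kv)^p(\lambda)$ is continuous and strictly increasing, and
lies between $k$ and $k\lambda^{-\nu}$. So exactly one $k$ gives
$\zeta_p=\lambda^{1-\nu}$. The sequence $\zeta_j$ is monotone, and
$\zeta_0<\zeta_p\le1/\lambda$ because $\nu\le2$. As $\chu$ is strictly
increasing on $(-1,1/\lambda]$, we get
\[
\zeta_0<\zeta_1<\dots<\zeta_p<\zeta_{p+1}.
\]
In particular $\zeta_0,\dots,\zeta_{p-1}$ lie in the original domain of
$v$.

(a) We have $\lambda^{1-\nu}<\zeta_{p+1}\le k\lambda^{-\nu}$, and
$k=\chu(0)<\chu(\lambda)=\zeta_1\le\zeta_p$.

(b) For $0\le j<p$, $\chu^j$ maps $(-1,\zeta_1)$ into
$(-1,\zeta_{j+1})\subset(-1,1/\lambda)$. Thus $\vhi$ is Herglotz on
$(-1/\lambda,B)$. There
$0<\vhi\le\lambda^{\nu-1}k\lambda^{-\nu}=k/\lambda<B$.

(c) The point $\omega=\lambda^{1-\sigma}\le1$ belongs to
$(\zeta_j,\zeta_{j+1}]$ for some $j<p$. Therefore
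$\chu(1)\ge\chu(\omega)>\zeta_{j+1}\ge\omega$. Put
\[
s=\frac{(1-\lambda)(1+x)}{1-\lambda x}\,,\qquad F(s)=\chu(x).
\]
Then $F$ is Herglotz and positive on $(0,\infty)$, and it is concave by
Lemma \ref{concave}. The points $x=0,\lambda,1$ correspond to
$s=1-\lambda,1,2$, so that
\[
F(1-\lambda)=k>\lambda,\qquad F(1)=\zeta_1,\qquad F(2)>\omega .
\]
Concavity on $(0,2]$ gives $\zeta_1\ge\omega/2$. Concavity on
$[1-\lambda,2]$ gives $\zeta_1\ge(\lambda+\lambda\omega)/(1+\lambda)$.

(d) On $(0,B)$ we have $\vhi>\lambda^{\nu-1}k>\lambda^\nu$. Apply
(\ref{schwarz}) at $x=1$ to $\vhi:(0,B)\to(\lambda^\nu,B)$. The result is
$\vhi'(1)\le(1-\lambda^\nu)/(1-\lambda^\nu/B)$, which is at most
$m(\lambda)$ by (c). \QED

\section{Existence for $r\nu>\kappa$}
\label{fix}

From now on $r\nu>\kappa$. Note that $\kappa\ge1\ge\sigma$. We use the
homographic coordinate
\begin{equation}
h_\lambda(z)=\lambda^\sigma\,\frac{1-z}{1+\lambda z}\,,\qquad
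h_\lambda(1)=0,\quad h_\lambda(0)=\lambda^\sigma .
\end{equation}
It exchanges $\bC_+$ and $\bC_-$. For every $y>-1/\lambda$ it maps
$(-1/\lambda,y)$ decreasingly onto $(h_\lambda(y),\infty)$.

\subsection{The space $\QQ$}

We choose three constants $b$, $c$, $\eps$, in this order.

As $\lambda\to1$,
$\beta(\lambda)=1+\frac\sigma2(1-\lambda)+o(1-\lambda)$, so that
$m(\lambda)\to\nu/(\nu+\sigma/2)<1$. Fix $b\in(0,1)$ with
\begin{equation}
m(b)<b^{r\nu}.
\label{b}
\end{equation}
The function $-h_\lambda(\beta(\lambda))$ is continuous and positive on
$(0,b]$. For small $\lambda$ it equals
$(1-2\lambda^\sigma)/(2+\lambda^{1-\sigma})$, which does not approach $0$
as $\lambda\to0$. Fix $c\in(0,1]$ with
\begin{equation}
h_\lambda(\beta(\lambda))\le-c\qquad\hbox{for all }\lambda\in(0,b].
\label{c}
\end{equation}
Finally, since $r\nu>\kappa$, we can fix $\eps\in(0,b)$ with
\begin{equation}
C\eps^\kappa\ge\eps^{r\nu},\qquad\hbox{where}\quad
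C=\frac c2\left(\frac c{9r}\right)^p .
\label{eps}
\end{equation}

Let $\QQ$ be the set of Herglotz functions $G$ on $(-c,\infty)$ such that:
\begin{description}
\item{(Q1)} $G(0)=0$, and $G\le1$ on $(-c,\infty)$;
\item{(Q2)} $G(\eps^\sigma)\ge\eps^{r\nu}$.
\end{description}
This set is convex, and closed under uniform convergence on compact
subsets of $\Omega(-c,\infty)$. Its elements are non-constant, fix $0$,
and map $\Omega(-c,\infty)$ into the slit plane $\Omega(-\infty,1)$. Hence
$\QQ$ is compact by Montel's theorem. It contains $t/(1+t)$, because
$\eps^\sigma/2\ge C\eps^\kappa\ge\eps^{r\nu}$.

\subsection{The operator $T$}

Let $G\in\QQ$. By Lemma \ref{concave}, $G(t)/t$ is non-increasing for
$t>0$. Since $r\nu>\sigma$, the function $s\mapsto G(s^\sigma)/s^{r\nu}$
is strictly decreasing. By (Q2) it is at least $1$ at $s=\eps$. We define
\begin{equation}
\lambda=\max\{s\in[\eps,b]\ :\ G(s^\sigma)\ge s^{r\nu}\}.
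\label{lambda}
\end{equation}
Then $\lambda$ depends continuously on $G$, and
$G(\lambda^\sigma)=\lambda^{r\nu}$ unless $\lambda=b$.

By (\ref{c}), there is an $a$ with $1<1/a\le\beta(\lambda)$ and
$h_\lambda(1/a)=-c$. The function
\begin{equation}
\psi=\frac{G\circ h_\lambda}{G(\lambda^\sigma)}
\label{psi}
\end{equation}
satisfies (1) with this $a$. By (Q1) and (\ref{lambda}),
$\psi\le\lambda^{-r\nu}$. Let $k$, $\vhi$ and $B$ be given by Lemma
\ref{key}, and put
\[
\Phi=h_\lambda\circ\vhi\circ h_\lambda^{-1},\qquad d=-h_\lambda(B).
\]
By Lemma \ref{key}(c) and (\ref{c}), $d\ge c$. By Lemma \ref{key}(b),
$\Phi$ is Herglotz on $(-d,\infty)$ and maps this interval into
$(-d,\lambda^\sigma)$. Also $\Phi(0)=0$ and $\Phi'(0)=\vhi'(1)$. The
concave function $\Phi(t)-t$ vanishes at $0$ and has a non-negative limit
at $-d$, so $\Phi(t)\ge t$ on $(-d,0)$. Consequently
\begin{equation}
\Phi\bigl((-c,\infty)\bigr)\subset(-c,\lambda^\sigma).
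\label{into}
\end{equation}
We can therefore define
\begin{equation}
TG=\frac{G\circ\Phi}{G(\lambda^\sigma)}\,.
\label{T}
\end{equation}
By (\ref{into}), $TG$ is Herglotz on $(-c,\infty)$ and satisfies (Q1).

\subsection{Lower bound for $\vhi'(1)$}

To verify (Q2) for $TG$, let $x$ be one of $\zeta_0,\dots,\zeta_{p-1}$,
and let $t=h_\lambda(-x)=\lambda^\sigma(1+x)/(1-\lambda x)$. By
(\ref{psi}) and the second inequality in (\ref{lower}),
\begin{align*}
r\,\frac{v'(x)}{v(x)}
&=\frac{tG'(t)}{G(t)}\cdot\frac{1+\lambda}{(1+x)(1-\lambda x)}\\
&\ge\frac{c\,(1+\lambda)}
{(1+x)\bigl[c(1-\lambda x)+\lambda^\sigma+\lambda^\sigma x\bigr]}
\ \ge\ \frac c{3(1+x)}\,.
\end{align*}
In the last step each of the three terms in the bracket is at most $1$.
For the third, this holds because
$\lambda^\sigma x\le\lambda^{1+\sigma-\nu}$ and
$1+\sigma-\nu=\min\{1,2-\nu\}\ge0$. Now
$\zeta_0/(1+\zeta_0)\ge\lambda/3$, and Lemma \ref{key}(c) gives
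$\zeta_j/(1+\zeta_j)\ge\lambda^{1-\sigma}/3$ for $j\ge1$. Hence, by
(\ref{prod}),
\begin{equation}
\vhi'(1)\ge\left(\frac c{9r}\right)^p\lambda^\kappa .
\label{mu}
\end{equation}
We use in turn the concavity of $G$ on $[0,\lambda^\sigma]$, the first
inequality in (\ref{lower}) for $\Phi$, (\ref{mu}), $\lambda\ge\eps$, and
(\ref{eps}):
\[
TG(\eps^\sigma)\ \ge\ \frac{\Phi(\eps^\sigma)}{\lambda^\sigma}
\ \ge\ \frac{\vhi'(1)}{\lambda^\sigma}\cdot\frac{c\,\eps^\sigma}2
\ \ge\ C\lambda^{\kappa-\sigma}\eps^\sigma
\ \ge\ C\eps^\kappa\ \ge\ \eps^{r\nu}.
\]
Thus $T$ maps $\QQ$ into itself.

\subsection{Fixed points}

We check that $T$ is continuous. Let $G_n\to G$ in $\QQ$. Then
$\lambda_n\to\lambda$, and $v_n\to v$ uniformly on compact subsets of
$\Omega(-1,1/\lambda)$. For $k'$ close to $k$, the points
$(k'v)^j(\lambda)$, $0\le j<p$, lie in $(0,1/\lambda)$. Hence
\[
(k'v_n)^p(\lambda_n)-\lambda_n^{1-\nu}\ \longrightarrow\
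(k'v)^p(\lambda)-\lambda^{1-\nu}.
\]
The left side has the sign of $k'-k_n$ and the right side that of $k'-k$.
Taking $k'$ on either side of $k$ shows that $k_n\to k$. It follows that
$TG_n\to TG$ pointwise in $\bC_+$, and hence in $\QQ$, which is compact.

By the Schauder-Tikhonov theorem, $T$ has a fixed point $G\in\QQ$:
\begin{equation}
G\circ\Phi=G(\lambda^\sigma)\,G\qquad\hbox{in }\Omega(-c,\infty).
\label{fp}
\end{equation}
Since $G'(0)>0$, differentiation at $0$ gives
$\vhi'(1)=G(\lambda^\sigma)$. With (\ref{lambda}) and Lemma \ref{key}(d),
\[
\lambda^{r\nu}\le G(\lambda^\sigma)=\vhi'(1)\le m(\lambda).
\]
In view of (\ref{b}), $\lambda\ne b$. Therefore
$G(\lambda^\sigma)=\lambda^{r\nu}$, and composing (\ref{fp}) with
$h_\lambda$ gives
\[
\psi\circ\vhi=\lambda^{r\nu}\psi\qquad\hbox{in }\Omega(-1/\lambda,1/a).
\]
All the compositions involved are defined there, by Lemma \ref{key}(b)
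and (\ref{into}). Put $z_1=k\lambda^{\nu-1}$, which lies in $(0,1)$ by
Lemma \ref{key}(a), and $u=k\psi^{1/r}$. Then $\lambda$, $z_1$, $\psi$ and
$u$ satisfy (1), (2) and (3). This completes the proof of Theorem
\ref{exist}. \QED

\end{document}
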